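\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand\At{\mathscr A}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cB{\mathcal B}
\newcommand\cP{\mathcal P}
\newcommand\ii{\mathrm i}
\newcommand\ep{\epsilon}
\newcommand\sa{\mathsf a}
\newcommand\sbb{\mathsf b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The sharp flatness exponent for finite-dimensional attractors of wave equations with degenerate nonlocal damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave equation with damping $(\|\nabla u\|^p+\|u_t\|^p)u_t$, $1<p<2$, and a source $f(u)$ of at most cubic growth. Its global attractor has finite fractal dimension if $f(0)\ne0$, or if $-f'(0)$ is not a Dirichlet eigenvalue and $f'(s)-f'(0)=O(|s|^p)$. The origin may be unstable. The exponent $p$ is sharp: for each $p$ we construct a scalar equation with a stable origin, with $f'(s)-f'(0)=O(|s|^q)$ for all $q<p$, whose attractor has infinite fractal dimension.

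\medskip\noindent\textbf{Keywords}: wave equations, degenerate nonlocal damping, global attractors, fractal dimension, resonances.
\end{abstract}

\section{Introduction}

This paper concerns the dimension of the global attractor of
\begin{equation}\label{P}
u_{tt}-\Delta u+(\|\nabla u\|^p+\|u_t\|^p)u_t+f(u)=0\ \text{ in }\Omega\times\mathbb R^+,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $1<p<2$ and $\Omega\subset\mathbb R^3$ is a smooth bounded domain. We write $A$ for the Dirichlet operator $-\Delta$ and $\lambda_j$ for its eigenvalues.

\begin{assum}\label{ass}
$f\in C^2(\mathbb R)$, $|f''(s)|\le C(1+|s|)$ and $\liminf_{|s|\to\infty}f'(s)>-\lambda_1$.
\end{assum}

Under this assumption, Tang, Yan, Xu and Zhong \cite[Theorems 2.2 and 2.9]{TYXZ} showed that \eqref{P} generates a semigroup $S(t)$ on $X=H^1_0(\Omega)\times L^2(\Omega)$ with a compact global attractor $\At$, and that
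\[
E=\tfrac12\big(\|\nabla u\|^2+\|u_t\|^2\big)+\int_\Omega\int_0^uf
\quad\text{satisfies}\quad E'=-(\|\nabla u\|^p+\|u_t\|^p)\|u_t\|^2 .
\]
Their main theorem states that $\At$ has finite fractal dimension if in addition
\begin{equation}\label{old}
f(0)=0,\qquad f'(0)>-(1-\tfrac p4)\lambda_1,\qquad f'(s)-f'(0)=o(|s|^p).
\end{equation}
They remark that \eqref{old} should not be sharp.

Later work on energy-dependent damping has enlarged the class of equations with compact attractors. Lasiecka, Li and Narciso \cite{LLN} treat subquintic sources, obtaining entropy bounds in general and finite dimension for nondegenerate damping. Vidal and Narciso \cite{VN} treat fractional wave equations. These results leave open whether Assumption \ref{ass} alone makes the attractor of \eqref{P} finite-dimensional. We show that it does not, and we find the exact order of flatness required.

\begin{thm}\label{T1}
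Let Assumption \ref{ass} hold. Suppose that either $f(0)\neq0$, or
\begin{equation}\label{new}
f(0)=0,\qquad -f'(0)\notin\{\lambda_j\},\qquad f'(s)-f'(0)=O(|s|^p)\ \text{ as }s\to0 .
\end{equation}
Then $\At$ has finite fractal dimension in $X$.
\end{thm}

\begin{thm}\label{T2}
Let $p\in(1,2)$ and $\Omega=\{1<|\mathbf x|<1+\pi\}$, so that $\lambda_1=1$. There is an odd function $f$ satisfying Assumption \ref{ass}, smooth away from $0$, with
\[
-\tfrac1{10}<f'(0)<0,\qquad f'(s)-f'(0)=O(|s|^q)\ \text{ for every }q<p,
\]
such that $\At$ has infinite fractal dimension in $X$.
\end{thm}

Theorem \ref{T1} covers, for instance, $f(u)=u^3-\lambda u$ for every $\lambda$ outside the spectrum. The function in Theorem \ref{T2} meets the first two conditions in \eqref{old}. Hence the exponent $p$ can be lowered neither in \eqref{old} nor in \eqref{new}. We do not decide the case $f(0)=0$, $f'(0)=-\lambda_j$, or prescribed moduli such as $|s|^p|\log|s||$.

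We now outline the proofs. Section \ref{S2} proves Theorem \ref{T1}. As in \cite{TYXZ}, we treat the origin separately, and we borrow from there an inequality for the derivative of the damping. Instead of proving Lipschitz stability, we run the classical squeezing argument (see \cite{Ch}) in the time $\int|U|^p\,dt$. A trajectory spends only $O(\log(1/\delta))$ of this time in $\{\delta\le|U|\le r_0\}$.

The rest of the paper proves Theorem \ref{T2}. The difficulty is that a single function of one variable must control arbitrarily many modes. Section \ref{S3} provides a continuum of trajectories that decay along the first eigenfunction, and values of $f'(0)$ at which a Pell equation makes infinitely many modes resonant. In Section \ref{S4} we move $f'(0)$ slightly off such a value and add short wave packets to $f$. The decaying amplitude sweeps through the packets in turn, and each packet couples one pair of modes. In Section \ref{S5} each pair exchanges energy at a rate that depends sensitively on the previous exchange. The continuum thereby becomes nearly dense in a cube of large dimension.

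Several ingredients adapt known ideas. Averaging for nonlocal damping appears in \cite{GGH}, and energy exchange between resonant modes in \cite{CKSTT,GV}. Selecting a pair of modes by a carrier frequency imitates sideband control of trapped ions \cite{LBMW}. The induction over scales is in the spirit of Anosov and Katok \cite{AK}.

Throughout, $\|\cdot\|$ is the $L^2$ norm. For $U=(u,u_t)$ we put $|U|^2=\|\nabla u\|^2+\|u_t\|^2$ and $k(U)=\|\nabla u\|^p+\|u_t\|^p$, and $\cB_r=\{|U|\le r\}$. The projector $Q_n$ removes the first $n$ modes. We let $N(K,\delta)$ be the least number of sets of diameter at most $\delta$ that cover $K$. A continuum is a compact connected set. We often use the following standard fact. If a continuous function on a continuum takes a value $\le a$ and a value $\ge b>a$, then it maps some subcontinuum onto $[a,b]$. We say that it \emph{sweeps} $[a,b]$ there.

\section{Finite dimensionality}\label{S2}

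In this section $U,V$ are trajectories in $\At$ and $Z=U-V=(z,z_t)$. The nonlinear terms are locally Lipschitz on $X$, so $|Z(t)|\asymp|Z(0)|$ for $0\le t\le1$.

\begin{lemma}\label{far}
For each $b>0$ there are $\theta<1$ and $C$ with the following property. If $K\subset\At$ and $\int_0^1k(S(t)U)\,dt\ge b$ on $K$, then $N(S(1)K,\theta\delta)\le CN(K,\delta)$ for all $\delta>0$.
\end{lemma}

\begin{proof}
We have
\[
z_{tt}+Az+k(U)z_t=-(k(U)-k(V))v_t-qz,\qquad q=\int_0^1f'(v+\sigma z)\,d\sigma .
\]
Here $v_t$ and $q$ range over compact subsets of $L^2$ and $L^3$, and multiplication by an $L^3$ function is compact from $H_0^1$ to $L^2$. So $Q_n$ applied to the right side is $o(1)|Z|$ as $n\to\infty$, uniformly.

For the homogeneous equation, the amplitude $\rho$ and phase $\phi$ of the $j$th mode obey $(\log\rho)'=-\frac k2(1-\cos2\phi)$ and $\phi'=\sqrt{\lambda_j}+O(1)$. The functions $k(U(\cdot))$ form a compact subset of $C[0,1]$, so the Riemann--Lebesgue lemma gives $\rho(1)\le e^{-b/3}\rho(0)$ for large $j$. Thus $|Q_nZ(1)|\le e^{-b/4}|Z(0)|$ for a fixed large $n$. It remains to split the image of each set of diameter $\delta$ into boundedly many pieces according to its first $n$ modes.
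\end{proof}

Assume \eqref{new} until the proof of Theorem \ref{T1}, and put $A_0=A+f'(0)$.

\begin{lemma}\label{time}
Let $r_0$ be small. For $r\le r_0$, a trajectory spends time at most $Cr^{-p}$ in $\{r\le|U|\le2r\}$. There is $r_1\ll r_0$ such that a trajectory lying in $\cB_{r_1}$ at two times lies in $\cB_{r_0}$ between them.
\end{lemma}

\begin{proof}
Since $A_0$ is invertible, solutions of $u_{tt}+A_0u=0$ satisfy $\int_0^1\|u_t\|^2\ge c|U(0)|^2$, as one checks mode by mode. The other terms of \eqref{P} are $O(|U|^{1+p})$. Therefore, when $|U(t)|\le2r_0$,
\[
E(t)-E(t+1)\ge c|U(t)|^{p+2},\qquad |E(t)|\le C|U(t)|^2 .
\]
If $n$ times, at mutual distances at least $1$, belong to the given set, then $c(n-1)r^{p+2}\le Cr^2$. An excursion from $\cB_{r_1}$ to $|U|=r_0$ and back would give $cr_0^{p+2}\le Cr_1^2$, which fails for small $r_1$.
\end{proof}

Split $Z=Z^s+Z^u+Z^c$ along the decaying, growing and oscillating solutions of $z_{tt}+A_0z=0$. The first two spaces are finite-dimensional. Choose an equivalent Hilbert norm $|\cdot|_*$, diagonal in the eigenvectors of the linear group, for which this group is isometric on the third space. Put $\kappa=\int_0^1|V+\sigma Z|^pd\sigma\asymp|U|^p+|V|^p$.

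\begin{lemma}\label{near}
There are $r_0$, $C_1$ and a projector $P$ onto finitely many oscillating modes with the following property. Let $U,V\in\cB_{r_0}$ on $[0,T]$, with $|Z(0)|_*\le\delta$ and $|Z^u(T)|_*\le\delta$. If $|PZ|_*\le2\delta$ on $[0,t]\subset[0,T]$, then $|Z|\le C_1\delta$ on $[0,t]$. Moreover $\big|\frac d{dt}|PZ|_*\big|\le C\kappa|Z|$.
\end{lemma}

\begin{proof}
We have $z_{tt}+A_0z=-H$, where
\[
H=k(U)u_t-k(V)v_t+qz,\qquad |q|\le C(|u|^p+|v|^p+u^2+v^2).
\]
So $\|H\|\le C\kappa|Z|$, which gives the last assertion. Since $6/(3-p)<6$, H\"older's inequality and interpolation give $\|qz\|\le\kappa(\frac1{10}|Z|+C\|z\|)$ for small $r_0$. The equation also gives $|\kappa'|\le C\kappa$.

Fix a small $a>0$, and then take $r_0$ small. The cone $|Z^u|_*\ge a(|Z^c|_*+|Z^s|_*)$ is forward invariant, and $|Z^u|_*$ increases in it. The same holds for $Z^s$ in reversed time. Hence
\begin{equation}\label{cone}
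|Z^s|_*+|Z^u|_*\le3\delta+3a|Z^c|_*\quad\text{on }[0,T].
\end{equation}

As in \cite[proof of Lemma 5.2]{TYXZ}, Young's inequality shows that the derivative of $W=(w,w_t)\mapsto k(W)w_t$ in the direction $Z$, paired with $z_t$, is at least
\[
k(W)\|z_t\|^2-\tfrac p4\|\nabla w\|^{2p-2}\|w_t\|^{2-p}\|\nabla z\|^2\ge|W|^p\big(\|z_t\|^2-\tfrac12\|\nabla z\|^2\big).
\]
Integrate this over the segment from $V$ to $U$. Write $Z^c=(y,y_t)$ and
\[
\Phi=\tfrac12\|y_t\|^2+\tfrac12(A_0y,y)+\tfrac34\kappa(y_t,y)\asymp|Z^c|^2 .
\]
We obtain
\[
\Phi'\le\kappa\Big(-\tfrac14|Z^c|^2+\tfrac1{10}|Z|^2+C|Z|\big(\|y\|+|Z^s|+|Z^u|\big)\Big),
\]
with $C$ independent of $a$. Choose $P$ so that $\|y\|\le C|PZ|_*+a|Z^c|$. By \eqref{cone}, $\Phi'\le\kappa(-c\Phi+C\delta^2)$ on $[0,t]$ if $a$ is small. Thus $\Phi\le C\delta^2$, and \eqref{cone} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
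If $f(0)\ne0$, no solution vanishes on a time interval. By compactness Lemma \ref{far} applies to $K=\At=S(1)\At$, and iteration gives finite dimension.

Assume \eqref{new}. Lemma \ref{far} applies to $\At\cap\{|U|\ge r_1\}$. Let $\At^+$ be the set of points of $\At$ having a backward trajectory in this set. Since $\At^+\subset S(1)\At^+$, it has finite dimension. Also
\[
N(\At,\theta\delta)\le CN(\At,\delta)+N\big(S(1)(\At\cap\cB_{r_1}),\theta\delta\big).
\]
It therefore suffices to cover $\At\cap\cB_{r_1}$ by $\delta^{-C}$ sets of diameter $C\delta$.

Follow a point of $\At\cap\cB_{r_1}\setminus\cB_\delta$ backward. By Lemma \ref{time}, it either reaches $\cB_\delta$ or has an earliest visit to $\cB_{r_1}$, which is a point of $\At^+$. Stop there, and go back by less than one further unit of time to make the length an integer. The point is then the end of a segment $U|_{[0,T]}$ with
\[
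U(0)\in\At^+\cup\cB_{C\delta},\quad c\delta\le|U|\le r_0,\quad T\le C\delta^{-p},\quad \int_0^T|U|^p\le C\log\frac1\delta .
\]
The last two bounds follow by summing Lemma \ref{time} over dyadic $r$. Sort the segments by $T$, and by $U(0)$ and $U^u(T)$ to precision $\delta$. For the initial points in $\cB_{C\delta}$ use one class; the precision there is $C\delta$, which changes only the constants below. This gives at most $\delta^{-C}$ classes.

Suppose that all pairs in a class satisfy $|PZ|_*\le2\delta$ on $[0,t]$ and $|PZ(t)|_*\le\delta$. Pick a member $U$, and define $t'$ by $\int_t^{t'}|U|^p=c_1$, or put $t'=T$ if this is impossible. As long as $|PZ|_*\le2\delta$ for all pairs, Lemma \ref{near} keeps all members within $C_1\delta$ of each other. Their norms are then comparable, since all are at least $c\delta$. So $|PZ|_*$ changes by at most $Cc_1\delta$, and for small $c_1$ the bound $2\delta$ persists up to $t'$. Now split the class into boundedly many classes with $|PZ(t')|_*\le\delta$, and repeat.

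Each complete step uses a fixed amount of $\int|U|^p$ for every member. Hence $T$ is reached after $C\log(1/\delta)$ steps, with at most $\delta^{-C}$ classes. In each of them $|Z(T)|\le C_1\delta$.
\end{proof}

\section{Decay and resonances}\label{S3}

From now on $\Omega$ is the shell of Theorem \ref{T2}, all solutions are radial, and $x=|\mathbf x|-1\in(0,\pi)$. The normalized radial eigenfunctions are $e_j=c\sin(jx)/(1+x)$, with eigenvalues $j^2$. The function $e_1$ has its maximum at the point $x_0$ where $\tan x_0=1+x_0$. Since $\pi$ is transcendental, $x_0\notin\pi\Q$, so $e_j(x_0)\neq0$ for all $j$.

For $f(s)=ms+G(s)$ and $u=\sum u_je_j$, put
\[
\omega_j=\sqrt{j^2+m},\qquad \ell_j=\omega_j/\omega_1,\qquad a_j=u_j-\ii\dot u_j/\omega_j .
\]
Then \eqref{P} reads
\begin{equation}\label{modes}
\dot a_j=\ii\omega_ja_j-\tfrac k2(a_j-\bar a_j)+\tfrac{\ii}{\omega_j}(G(u),e_j).
\end{equation}
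The homogeneous part, for a given $k(t)\ge0$, never increases $|a_j|$. Write
\[
a_1=Re^{\ii\phi},\qquad B^2=\sum_{j\ge2}\omega_j^2|a_j|^2,\qquad\kappa(\phi)=|\cos\phi|^p+\omega_1^p|\sin\phi|^p .
\]
Then $|k-R^p\kappa(\phi)|\le CB^p$ and $\|u\|_\infty\le Re_1(x_0)+CB$. Let $\beta$ be the mean of $\kappa\sin^2\phi$, and let $(1+\gamma)\beta$ be the mean of $\kappa/2$. A computation gives
\[
\gamma=\frac{p(1-\omega_1^p)}{2(1+(p+1)\omega_1^p)} .
\]
So $\gamma$ is small and positive when $m$ is small and negative. In that case the first mode decays more slowly than the others. Set $\eta=(p-1)/20$.

\begin{lemma}\label{decay}
There are a nondegenerate compact interval $\mathcal I\subset(-\frac1{10},0)$ and $d_0,r_*>0$ such that, for $m\in\mathcal I$, we have $\gamma\le\min(\eta,10^{-3})$, $\dist(\ell_2,\Z)\ge d_0$ and
\begin{equation}\label{gap}
\dist(n/\ell_2+s+s',\Z)\ge d_0\quad\text{for }1\le|n|\le8,\ \ s,s'\in\{0\}\cup\{\pm1/\ell_j:j\ge3\}.
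\end{equation}
Moreover, let $k\ge0$ be continuous, and let $a_1$ solve the homogeneous equation plus a force $r$. Suppose that $|r|\le R^{1+p}$ and
\[
\varrho:=R^p+|kR^{-p}-\kappa(\phi)|+R^{-1-p}|\re(re^{-\ii\phi})|\le r_* .
\]
Then, for $t'<t$ and every homogeneous solution $a_j\neq0$ with $j\ge2$:
\begin{itemize}
\item[(i)] $R(t)^{-p}-R(t')^{-p}=p\beta(t-t')+O(1+\int_{t'}^t\varrho)$;
\item[(ii)] $|a_j(t)|\le C|a_j(t')|\,(R(t)/R(t'))^{1+\gamma-\eta\gamma/2}$;
\item[(iii)] if $\dist(\ell_j,\Z)\ge d$, then $\log(|a_j|R^{-1-\gamma})$ changes on $[t',t]$ by at most $C_d\,\mathcal E$, where $\mathcal E=1+\int_{t'}^t\varrho R^p$.
\end{itemize}
The constants do not depend on $j$.
\end{lemma}

\begin{proof}
Take a small transcendental $m_0<0$. At $m_0$ the numbers $1,1/\ell_2,1/\ell_3,\dots$ are independent over $\Q$, because as algebraic functions of $m$ they have different poles. Hence no $\ell_j$ with $j\ge2$ is an integer, and \eqref{gap} holds by compactness. We take $\mathcal I$ to be a small neighbourhood of $m_0$.

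With $\phi_j=\arg a_j$, we have $\dot\phi=\omega_1+O(R^p)$, $\dot\phi_j=\omega_j+O(R^p)$ and
\begin{align*}
(\log R)'&=-R^p\kappa(\phi)\sin^2\phi+O(\varrho R^p),\\
(\log|a_j|)'&=-\tfrac12R^p\kappa(\phi)(1-\cos2\phi_j)+O(\varrho R^p).
\end{align*}
Integration by parts replaces $\kappa\sin^2\phi$ and $\kappa/2$ by their means. This gives (i) and $\log(R(t')/R(t))=\beta\int R^p+O(\mathcal E)$.

It remains to bound $I=\int R^p\kappa(\phi)e^{2\ii\phi_j}$. If $\dist(\ell_j,\Z)\ge d$, the equation $\omega_1\psi'+2\ii\omega_j\psi=\kappa$ has a $\pi$-periodic solution with $|\psi|+|\psi'|\le C/d$. Differentiating $R^p\psi(\phi)e^{2\ii\phi_j}$ gives $|I|\le C\mathcal E/d$, hence (iii). For any $j$, differentiating $R^p\kappa(\phi)e^{2\ii\phi_j}/\omega_j$ gives $|I|\le Cj^{-1}(1+\int R^p)$. This proves (ii) for large $j$ and small $r_*$. For the finitely many other $j$, shrink $\mathcal I$ and $r_*$ and use (iii).
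\end{proof}

\begin{lemma}\label{pell}
Let $m\in\mathcal I$ be such that $\ell_2\in\Z[1/3]$; such $m$ are rational and dense in $\mathcal I$. Put $\cP_\infty=\{j\ge2:\ell_j\in\Q\}$ and $\nu_j=\ell_j-1/\ell_j$.
\begin{itemize}
\item[(i)] The $\ell_j$, $j\in\cP_\infty$, have a common denominator $L$, and consecutive elements of $\cP_\infty$ have ratio at least $1+c$. Each congruence $\ell_j\equiv\pm\ell_2\pmod2$ has infinitely many solutions.
\item[(ii)] Fix $N$. Let $j_0=2$, and let $j_*,j_1,\dots,j_N\in\cP_\infty$ satisfy $j_1\ge j_*^3$ and $j_{i+1}\ge j_i^3$ for $i\ge1$. Call these indices \emph{active} and the rest of $\cP_\infty$ \emph{passive}. If $j_*$ is large, then no nonzero integer vector $(n_j)_{j\in\cP_\infty}$ satisfies
\[
\sum|n_j|\le8,\qquad\sum_{\rm passive}|n_j|\le2,\qquad\sum n_j\ell_j\in\Z,\qquad\sum n_j\nu_j=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $\omega_1^2=3/(\ell_2^2-1)$ has odd $3$-adic valuation, so it is not a rational square. The equation $j^2-\omega_1^2\ell_j^2=-m$ bounds the denominators of the $\ell_j$. For $j<j'$ in $\cP_\infty$,
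\[
1/L\le|j\ell_{j'}-j'\ell_j|\le C(j'/j-j/j'),
\]
which gives the ratio bound. The Pell equation $\xi^2-\omega_1^2\upsilon^2=1$ has infinitely many positive integer solutions with $\xi\equiv1$ and $\upsilon\equiv0$ modulo any given integer. For a suitable modulus, $j=2\xi\pm\omega_1^2\upsilon\ell_2$ is a large positive integer, and $\ell_j=2\upsilon\pm\xi\ell_2\equiv\pm\ell_2\pmod 2$.

(ii) The sums $\sum n_j\ell_j$ and $\sum n_j/\ell_j$ equal the same integer, so $n_2=0$ by \eqref{gap}. Suppose there are counterexamples with $j_*\to\infty$. Pass to a subsequence on which the coefficients are fixed, each occurring index is constant or tends to infinity, and all ratios converge in $[0,\infty]$. Since $\nu_j$ is positive and increasing, some active index occurs. Group the unbounded indices into clusters of comparable size. Each cluster has at most one active index.

The contribution of the unbounded indices to $\sum n_j/\ell_j$ tends to zero and lies in a fixed translate of $\Z$, so it vanishes. Their contribution to $\sum n_j\ell_j$ is then constant. By (i), these cancellations force both the lowest and the highest cluster to contain an active and a passive index.

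Suppose these two clusters differ, and let $a$ be the lowest active index that occurs. The lowest cluster contributes to $\sum n_j/\ell_j$ either $0$ or at least $c\ell_a^{-2}$, while the higher ones contribute $O(\ell_a^{-3})$. So it contributes $0$. The next cluster must then cancel as well, so it is the highest one, and it too contributes $0$.

In all cases the highest cluster, with active index $b$, satisfies $\sum n_j/\ell_j=0$ and $\sum n_j\ell_j=o(\ell_b)$. If it has one passive index $j$, these relations force $\ell_j=\ell_b$, which is absurd. If it has two, $j$ and $l$, then no other indices occur and both sums vanish. Multiplying them gives $n_b^2=2\pm(\rho+1/\rho)$, where $\rho=\ell_j/\ell_l\ne1$ is a positive rational. This is impossible.
\end{proof}

We can now state the induction hypothesis. It involves a large constant $C_0$ and a small constant $c_0$, which depend only on $p$ and are fixed by the proofs of Lemmas \ref{approach} and \ref{pulses}.

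\begin{Def}
Let $\mathcal J\subset\mathcal I$ be a nondegenerate compact interval, let $\delta>0$, and let $g\in C_c^\infty(\mathbb R)$ be odd and vanish on $[-\delta,\delta]$. The class $\mathcal F(\mathcal J,g,\delta)$ consists of all $f=ms+g+\tilde g$, where $m\in\mathcal J$ and $\tilde g\in C^2$ is odd, supported in $[-\delta,\delta]$, with $\tilde g'(0)=0$ and $|\tilde g''|\le1$.

The class is \emph{admissible} if there are $R_*\le c_0$ and $\alpha>0$ such that $g=0$ on $[-C_0R_*,C_0R_*]$ and the following holds. For every $f$ in the class, $\At$ contains a radial continuum $\mathcal C$ on which $R_*/2\le R\le2R_*$ and $B\le c_0R_*$, and on which $|a_2|$ takes a value $\ge\alpha$ and a value $\le\alpha/C_0$.
\end{Def}

\begin{prop}\label{start}
An admissible class exists.
\end{prop}

\begin{proof}
Fix $m$ in the interior of $\mathcal I$. Take an odd $\varphi\in C_c^\infty$, vanishing on $[-1,1]$, with $-4.4\le\varphi(s)/s\le0$ and with $\varphi(s)=-4.4s$ on a long interval $[2,s_1]$. Put $g=M\varphi(\cdot/M)$, with $M$ large. For $f=ms+g$, the energy is negative on the boundary of a disc $\mathbb D\subset\operatorname{span}(e_1,e_2)\times\{0\}$ centred at $0$.

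For a small $c>0$, the term $g(u)$ vanishes at radial states in $\cB_{cM}$. Let $\mathcal W$ be the set of these states with $E<E_1$. Here $E_1$ is fixed so that $k\ge12$ at the states in $\cB_{cM}$ with $E\ge E_1$. Consider a radial trajectory in $\At$ with $U(0)\in\partial\mathcal W$. We claim that, uniformly as $M\to\infty$,
\begin{equation}\label{slow}
|\dot u_j(0)|\le|u_j(0)|+o(1)\quad(j=1,2),\qquad|Q_2U(0)|=o(1).
\end{equation}

\textbf{Step 1.} Backward limit points of the trajectory are equilibria. All equilibria have norm $O(M)$, and the only radial one in $\cB_{cM}$ is $0$. So there is $t_0<0$ at which $U\in\cB_{cM}$ and $E=c'M^2$. For $t\le t_0$, the rescaled state $V=(v,v_t)=U/M$ satisfies $|V|\asymp1$, and $k\asymp M^p$.

Since $mv+\varphi(v)$ is bounded in $H_0^1$, the function $\Phi=\frac12|Q_nV|^2+M^{-p}(Q_nv_t,v)$ satisfies $\Phi'\le M^{-p}(-c\Phi+Cn^{-2})$. Hence $|Q_nV|\le C/n$. The equation for one mode gives $|\dot v_j|\le CjM^{-p}$. Therefore $\sup_{t\le t_0}\|v_t\|=o(1)$ and $\|v(t_0)\|\ge c$.

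Let $Y=\sum_{j\ge3}v_j^2-v_1^2-v_2^2$. We have $|mv+\varphi(v)+2.25v|\le2.25|v|$, and the radial eigenvalues are at distance at least $2.5$ from $6.5$. It follows that
\[
\ddot Y+k\dot Y+8.5Y\le2\|v_t\|^2 .
\]
Put $w(t)=\int_t^{t_0}\exp(-\int_t^{t'}k)\,dt'$, so that $\dot w=kw-1$. The bounded function $\tilde Y=Y+w\dot Y$ satisfies $\tilde Y'\le w(-8.5\tilde Y+o(1))$, and $\int_{-\infty}^{t_0}w=\infty$. Thus $Y(t_0)\le o(1)$, that is, $|u_1(t_0)|+|u_2(t_0)|\ge cM$.

\textbf{Step 2.} On $[t_0,0]$ the modes solve $\ddot u_j+k\dot u_j+\omega_j^2u_j=0$. For $j\le3$ let
\[
\dot r_j=r_j^2-kr_j+\omega_j^2,\qquad r_j(t_0)=0,\qquad\varphi_j=\exp\Big(-\int_{t_0}^tr_j\Big).
\]
Then $0\le r_j\le1$, and by comparison $r_j/\omega_j^2$ increases with $j$. So $\varphi_1\ge\varphi_2$ and $\varphi_3\le\varphi_2^2$. The function $\psi=u_j/\varphi_l$ solves
\[
\ddot\psi+(k-2r_l)\dot\psi+(\omega_j^2-\omega_l^2)\psi=0 .
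\]
Taking $l=j\le2$ gives $u_j=\varphi_j(u_j(t_0)+o(M))$ and $|\dot u_j+r_ju_j|\le o(M)\varphi_2$. Since $U(0)$ is bounded, Step 1 yields $M\varphi_2(0)\le C$. Taking $l=3$ and $j\ge3$, the energy of $\psi$ does not increase, so $|Q_2U(0)|\le CM\varphi_3(0)\le C/M$. This proves \eqref{slow}.

\textbf{Step 3.} Fix $M$. If $\delta$ and an interval $\mathcal J\ni m$ are small, then \eqref{slow} persists, with doubled errors, for all $f\in\mathcal F(\mathcal J,g,\delta)$. Indeed, these attractors are uniformly bounded, so continuous dependence makes them upper semicontinuous.

For such $f$, the set $\{U\in\mathbb D:S(t)U\in\mathcal W\}$ is a symmetric neighbourhood of $0$ that stays away from $\partial\mathbb D$. The outer boundary of its component containing $0$ is a symmetric continuum, which $S(t)$ maps into $\partial\mathcal W$. A Hausdorff limit of these images as $t\to\infty$ is a symmetric continuum in $\At\cap\partial\mathcal W$. It contains a point with $u_1=0$, where $|u_2|\ge c$ by \eqref{slow}, and also the opposite point.

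So, for any small $\alpha_0$, the function $u_2$ sweeps $[0,\alpha_0]$ on a subcontinuum. There $B\le C\alpha_0+o(1)$, and $|a_2|$ takes a value $o(1)$ and a value $\ge\alpha_0$. Let $R_*=c_0$, and move this subcontinuum along the flow to the level $E=\frac12\omega_1^2R_*^2$. For small $\alpha_0$ this takes a bounded time, by comparison with solutions proportional to $e_1$. Up to errors $O(\delta^2)$, no amplitude increases, and $|a_2|$ decreases by a bounded factor. Choosing $\alpha_0$, then $M$, and then $\delta$ and $\mathcal J$ proves the proposition.
\end{proof}

\section{Averaging near the origin}\label{S4}

This section and the next prove the induction step.

\begin{prop}\label{step}
Let $\mathcal F(\mathcal J,g,\delta)$ be admissible and let $d\in\mathbb N$. For some arbitrarily small $\ep$ there is an admissible class $\mathcal F(\mathcal J',g+\hat g,\ep^{10})\subset\mathcal F(\mathcal J,g,\delta)$ such that $\hat g$ is supported where $|s|\asymp\ep$,
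\[
|\hat g'(s)|\le|s|^{p-1/d},\qquad|\hat g''|\le1/d,
\]
and $N(\At,\ep^2)\ge\ep^{-d}$ for every $f$ in the new class.
\end{prop}

\textbf{Choice of parameters.} All scales are powers of a small number $h$:
\[
K=h^{-5/2},\qquad D=h^{30},\qquad\Lambda=D^{-n_1},\qquad\ep=h^{n_2},\qquad J=\ep^{-1/100}.
\]
Here $n_1\ge\max(128,16/(p-1))$ is an integer. The integer $n_2$ is so large that $\Lambda^5\le\ep^{-\eta\gamma}$ on $\mathcal I$ and $\Lambda^3\le\ep^{-1/d}$. Put $N=2dn_2$.

Choose $m_*$ in the interior of $\mathcal J$ as in Lemma \ref{pell}. From now on $\ell_j$, $\nu_j$ and $\omega_j^*$ denote values at $m_*$. Let
\[
w_j=\frac{e_j(x_0)}{e_1(x_0)\sqrt{\omega^*_j}},\qquad 0<|w_j|\le Cj^{-1/2}.
\]
Choose active indices as in Lemma \ref{pell}(ii), with $j_*$ large, such that
\[
\ell_{j_*}\equiv-\ell_2,\quad\ell_{j_i}\equiv\ell_2\pmod2,\qquad|w_{j_0}|>|w_{j_1}|>\dots>|w_{j_N}| .
\]
Only then do we let $h\to0$. Unless stated otherwise, constants may depend on all the data fixed so far, but not on $h$.

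Let $\mathcal J'$ be the interval of radius $\ep^{10}$ about $m_*-2\omega_1^*\beta\Lambda\ep^p$. For $m\in\mathcal J'$,
\begin{equation}\label{detune}
\omega_j-\ell_j\omega_1=\beta\Lambda\ep^p\nu_j+O(j\ep^p).
\end{equation}
We do not distinguish the values of $\beta$ and $\ep^\gamma$ at $m$ and at $m_*$. The relative difference is far below the errors that follow.

To each $i=0,\dots,N$ we attach a pair $(\sa,\sbb)$, a frequency $\theta_i$ and a strength $K_i$:
\[
\begin{array}{llll}
i=0:&(\sa,\sbb)=(2,j_*),&\theta_0=\nu_\sbb+\nu_\sa,&\sigma e^{K_0}=\sqrt{C_0}\,h,\\
i\ge1:&(\sa,\sbb)=(j_{i-1},j_i),&\theta_i=\nu_\sbb-\nu_\sa,&K_i=K .
\end{array}
\]
Here $\sigma=\Lambda\ep^\gamma\alpha R_*^{-1-\gamma}$, so that $K_0\asymp\log(1/h)$. Put $c_i=4K_i/(\theta_iw_\sa w_\sbb)$. Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and let $\chi_i(T)=\chi((T-1/p)/D-2i)$. For $s>0$ define
\begin{equation}\label{ghat}
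\hat g(s)=c_*\frac{\ep^{1+p}}D\sum_{i=0}^Nc_i\theta_i\,\chi_i(\mathsf T(s))\sin\big(\theta_i\Lambda\mathsf T(s)\big),\qquad\mathsf T(s)=\frac1p\Big(\frac{\ep e_1(x_0)}s\Big)^p,
\end{equation}
and extend $\hat g$ as an odd function. The normalizing constant $c_*>0$ is fixed in Lemma \ref{phase}. For each fixed $n$ and small $h$,
\[
|\hat g^{(n)}|\le\ep^{1+p-n}\Lambda^{n+1}.
\]
This gives the bounds on $\hat g$ and the inclusion of classes in Proposition \ref{step}.

Let $f$ be in the new class, and consider solutions starting at $t=0$ on its continuum $\mathcal C$. They stay where $g(u)=0$, so \eqref{modes} holds with $G=\hat g+\tilde g$ and $|\tilde g|\le\ep^{20}$. Put
\[
R_0=\ep^{1-\gamma/2+2\eta\gamma},\qquad\cP=\cP_\infty\cap[2,J],\qquad u[\vartheta]=\re\sum_{j\in\cP\cup\{1\}}a_je^{\ii\ell_j\vartheta}e_j .
\]
Let $B'$ be the part of $B$ coming from $j\notin\cP$. Expand
\[
\hat g(u[\vartheta])=\sum_nG_ne^{\ii n\vartheta},\qquad\hat g'(u[\vartheta])=\sum_nG_n'e^{\ii n\vartheta},\qquad n\in L^{-1}\Z .
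\]

\begin{lemma}\label{average}
Suppose that $\ep/2\le R\le CR_0$ and $B\le R$. After a continuous change of variables that moves the state by at most $\ep^{3/2}$ in $X$,
\begin{gather}
\dot a_j=\ii\omega_ja_j-\tfrac k2(a_j-\bar a_j)+\tfrac{\ii}{\omega_j}(F_j+r_j),\label{avg}\\
\|r\|_{\ell^2}\le C\ep^{1+p}\big(\ep^{2\gamma}+\Lambda^3(B'/\ep)^2\big).\nonumber
\end{gather}
Here $F_j=(G_{\ell_j},e_j)$ for $j\in\cP\cup\{1\}$, and $F_j$ is a real multiple of $a_j$ for all other $j$.
\end{lemma}

\begin{proof}
Note that $\Lambda\le\ep^{-\gamma/100}$, $R/\ep\le\ep^{-\gamma/2}$ and $J\ge\ep^{-10\gamma}$. Write $u=u[0]+v+Q_Ju$. The effect of $Q_Ju$ on $\hat g(u)$, and also $Q_J\hat g(u)$, are bounded in $L^2$ by $C\|\hat g'\|_\infty R/J$. Linearizing in $v$ costs $C\|\hat g''\|_\infty B'^2$. Since $\|\partial_\vartheta^2u[\vartheta]\|_\infty\le CJR$, we may cut the Fourier series at $|n|\le J^3$. All these errors, and $\tilde g(u)$, go into $r$.

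For $j\le J$, what remains of $(G(u),e_j)$ is a sum of terms $\Pi$ of the forms
\[
(G_n,e_j),\qquad\tfrac12(G_n'e_l,e_j)a_l,\qquad\tfrac12(G_n'e_l,e_j)\bar a_l,
\]
where $l\le J$ and $\ell_l\notin\Q$. There are $O(J^5)$ terms in all. By \eqref{modes} and the definition of $u[\vartheta]$, each satisfies
\[
|\Pi|\le J\ep^{1+p},\qquad\dot\Pi=\ii\omega\Pi+O(J\ep^{1+2p}),
\]
with $\omega=n\omega_1^*$ in the first case and $\omega=n\omega_1^*\pm\omega_l^*$ in the others.

A fixed multiple of $\omega-\omega_j^*$ is an algebraic integer of degree at most $8$ whose conjugates are $O(J^3)$. So either $\omega=\omega_j^*$ or $|\omega-\omega_j^*|\ge cJ^{-21}$. In the latter case, subtract $\Pi/(\omega_j(\omega-\omega_j^*))$ from $a_j$. The total change is $O(J^{27}\ep^{1+p})$, and the new errors are $O(J^{28}\ep^{1+2p})$.

It remains to list the terms with $\omega=\omega_j^*$. For the first form this means $n=\ell_j$. For the others it means $\ell_j\mp\ell_l=n$. As $\ell_j^2-\ell_l^2\in\Q$ and $\ell_l\notin\Q$, this forces $n=0$ and $j=l$, which leaves the term $\frac12(G_0'e_j,e_j)a_j$.
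\end{proof}

From the time when $R$ first equals $R_0$ we use the new variables, keeping the same notation. Put
\[
\tau=\beta\ep^pt,\quad T=\frac1p\Big(\frac\ep R\Big)^p,\quad z_j=\frac{\Lambda\sqrt{\omega_j^*}}\ep a_je^{-\ii\ell_j\phi},\quad\mathsf F_j=\frac{\Lambda\sqrt{\omega_j^*}}{\beta\ep^{1+p}\omega_j}F_je^{-\ii\ell_j\phi}.
\]
Thus $F_j$ contributes $\ii\mathsf F_j$ to $dz_j/d\tau$. Let $\|z\|_1=\sum_{\cP}|z_j|$, and let $\|z\|_\circ$ be the same sum restricted to $\ell_j\notin\Z$. Writing $\langle\cdot\rangle$ for the mean over $q=0,\dots,2L-1$, set
\begin{gather*}
X_q=\re\sum_{l\in\cP}w_lz_le^{\ii\pi q(\ell_l-1)},\\
\mathsf M_j=\frac{w_j}D\sum_ic_i\chi_i(T)\big\langle e^{-\ii\pi q(\ell_j-1)}\cos(\theta_i(\Lambda T-X_q))\big\rangle .
\end{gather*}
The \emph{window} is the range $0\le T-1/p\le(2N+2)D$.

\begin{lemma}\label{phase}
Let $R\ge\ep/2$ and $\|z\|_1\le Ch$. For a suitable $c_*$ and $j\in\cP\cup\{1\}$,
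\[
|\mathsf F_j|\le D^{-5}j^{-1/2},\qquad|\mathsf F_1-\mathsf M_1|+\|\mathsf F-\mathsf M\|_1\le\mathsf e,\qquad\|\mathsf F-\mathsf M\|_\circ\le\mathsf e\,\|z\|_\circ ,
\]
where $\mathsf e=CK$ in the window and $\mathsf e=D$ outside it.
\end{lemma}

\begin{proof}
Shift $\vartheta$ by $\phi$ in the integral defining $F_j$. It then involves $\hat g(u_0+\ep W/\Lambda)$, where
\[
u_0=R\cos\vartheta\,e_1,\qquad W=\re\sum_\cP(\omega_l^*)^{-1/2}z_le^{\ii\ell_l\vartheta}e_l .
\]
Expand in $W$ to order $100n_1$. By the bounds on $\hat g^{(n)}$, the remainder and its $z$-derivative are negligible. The coefficients have the form
\begin{gather*}
(\ep/\Lambda)^n\hat g^{(n)}=c_*\ep^{1+p}D^{-1}\sum_ic_i\theta_i\im\big(A_{n,i}(\mathsf T)e^{\ii\theta_i\Lambda\mathsf T}\big),\\
A_{n,i}=\big(-\ii\theta_i/e_1(x_0)\big)^n\chi_i+O(D).
\end{gather*}
Each $A_{n,i}$ is supported in the window and has $r$th derivative $O(D^{-r})$.

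Split the period into the intervals $|\vartheta-\pi q|<\pi/2$, and use oddness to move each to $q=0$. This produces the factors $e^{\ii\pi q(\ell_l-1)}$. We are left with integrals over $(-\frac\pi2,\frac\pi2)\times(0,\pi)$ of the form
\[
I=\iint A_{n,i}(Te^{p\Psi})\exp\big(\pm\ii\theta_i\Lambda Te^{p\Psi}+\ii(\mu_1\vartheta+\mu_2x)\big)\,b(x)\,d\vartheta\,dx ,
\]
or the same with $\bar A_{n,i}$. Here $b$ is a fixed smooth function and $\Psi=-\log(\cos\vartheta\,e_1(x)/e_1(x_0))$. The Hessian of $\Psi$ is diagonal, with entries $\cos^{-2}\vartheta$ and $\sin^{-2}x-(1+x)^{-2}\asymp\sin^{-2}x$.

Take a smooth partition into a central box around $(0,x_0)$ and boxes that are dyadic in the distances to the sides, and rescale each box to unit size. On the boxes meeting the support of the amplitude, the phase $Te^{p\Psi}$ has bounded derivatives and a uniformly positive Hessian. Its gradient is bounded below except on the central box. The areas of the boxes are summable. Three integrations by parts, outside a ball of radius $\Lambda^{-1/2}$ about the point where the full phase has least gradient, give
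\[
|I|\le C\Lambda^{-1}D^{-3}\quad\text{for all }\mu_1,\mu_2\text{ and }T .
\]
This proves the first bound. It also shows that the terms involving an index larger than $\Lambda^{1/8}$ contribute at most $CD^{-5}\Lambda^{-1/16}\le D^2$ to the second. The same holds for the corresponding terms of $\mathsf M$.

In the other terms $|\mu_1|+|\mu_2|\le C\Lambda^{1/8}$. Stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} then gives
\[
I=\frac{\pm2\pi\ii\,A_{n,i}(T)\,e^{\pm\ii\theta_i\Lambda T+\ii\mu_2x_0}\,b(x_0)}{\theta_i\Lambda\,pT\sqrt{\det\Psi''(0,x_0)}}+O(\Lambda^{-3/2}).
\]
In the window $pT=1+O(D)$. Summing the Taylor terms, we obtain a fixed multiple of $c_*\mathsf M_j$, and we choose $c_*$ to make it $\mathsf M_j$. The errors $O(D)$ in the amplitudes contribute $O(K)$, and only in the window.

Finally, if $\|z\|_\circ=0$, then $W$ is $2\pi$-periodic. So every Taylor term, the remainder and $\mathsf M_j$ vanish in the rows with $\ell_j\notin\Z$. In these rows each error above therefore carries a factor $\|z\|_\circ$.
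\end{proof}

\begin{lemma}\label{approach}
Each solution starting on $\mathcal C$ reaches $R=\ep$ at a first time $t_1$. At that time $\|z\|_1\le CD$ and $\|z\|_\circ\le C\sigma$. Moreover, for $j\in\{2,j_*\}$,
\begin{equation}\label{seed}
C_1^{-1}\sqrt j\,|a_j(0)|/\alpha-CD\le|z_j(t_1)|/\sigma\le C_1\sqrt j\,|a_j(0)|/\alpha+CD ,
\end{equation}
where $C_1$ depends only on $p$. Up to $t_1$, and afterwards for a $\tau$-time $O(D)$ as long as $\|z\|_1\le Ch$, the variables of Lemma \ref{average} satisfy
\begin{equation}\label{Bbound}
B\le C\ep D^{-6}/\Lambda,\qquad\|r\|_{\ell^2}\le\ep^{1+p+(1+\eta)\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We argue by continuity: the estimates below improve the a priori bounds needed to apply the preceding lemmas.

While $R\ge R_0$, use only $|G|\le2\ep^{1+p}\Lambda$. Lemma \ref{decay}(i),(ii) and Duhamel's formula give
\[
B\le CB(0)(R/R_*)^{1+\gamma-\eta\gamma/2}+C\ep^{1+p}\Lambda R^{-p}.
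\]
If $c_0$ is small, this keeps $\varrho\le r_*$, and it bounds $\mathcal E$ by a constant depending only on $p$. At the time $t_0$ when $R=R_0$, it gives $B\le C\ep^{1+(1/2+\eta)\gamma}$.

The part of the motion after $t_0$ lasts a $\tau$-time $O(1)$, by Lemma \ref{decay}(i). For $j\notin\cP\cup\{1\}$ the term $F_j$ only rotates $a_j$. So \eqref{avg} preserves the bound $B'\le C\ep^{1+(1/2+\eta)\gamma}$, and the bound on $r$ follows. The set $\cP$ has $O(\log J)$ elements, so the first estimate of Lemma \ref{phase} gives the bound on $B$. Hence $\varrho\le CD^{-6}/\Lambda$, and $\mathcal E$ increases by less than $1$. Before $t_1$ we have $\mathsf M=0$, so $\|z\|_1\le CD$.

For $j\in\cP$ with $\ell_j\notin\Z$, the ratio $\omega_j/\omega_1$ stays at distance at least $1/(2L)$ from $\Z$. For $j\in\{2,j_*\}$ the distance is at least $d_0/2$. By Lemma \ref{decay}(iii), the homogeneous evolution preserves $|z_j|(\ep/R)^{1+\gamma}$ up to a constant factor. Apply Duhamel's formula to $Y=\|z\|_\circ(\ep/R)^{1+\gamma}$, which is $O(\sigma)$ at $t=0$. Before $t_0$, the force contributes at most
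\[
C\Lambda^2(\ep/R_0)^{1+p}\le C\Lambda^2\ep^{(1+4\eta)\gamma}\le D\sigma .
\]
Between $t_0$ and $t_1$, it contributes at most $C\int(DY+D\sigma)\,d\tau$, by Lemma \ref{phase} and \eqref{Bbound}. Gronwall's lemma gives $Y\le C\sigma$. So each of these $z_j(t_1)$ differs from its homogeneous evolution by $O(D\sigma)$, which proves \eqref{seed}.
\end{proof}

\section{Infinite dimensionality}\label{S5}

We now follow the solutions through the window. By \eqref{Bbound}, $E=\frac12\omega_1^2R^2(1+o(D))$ there. Let $h^2y_i$ be the value of $|z_{j_i}|^2$ when $E$ reaches the level that corresponds to $T=1/p+(2i+\frac32)D$. Since $E$ decreases strictly, $y_i$ is a continuous function on $\mathcal C$. We call the state at the last of these levels the \emph{final state}.

\begin{lemma}\label{pulses}
The function $y_0$ is bounded, and it takes a value $\le1$ and a value $\ge4$. For $1\le i\le N$,
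\begin{equation}\label{chain}
y_i=y_{i-1}\sin^2\big(K-h^{-1/2}\mathcal L_i(y_0,\dots,y_{i-1})\big)+O(h^{1/2}).
\end{equation}
Here $\mathcal L_i$ is a linear form, independent of $h$, in which $y_{i-1}$ has a nonzero coefficient. In the final state, $|z_{j_i}|^2=h^2(y_i-y_{i+1}+O(h))$ for $0\le i\le N$, where $y_{N+1}=0$.
\end{lemma}

\begin{proof}
We work under the a priori bounds $\|z\|_1\le C'h$, with $C'$ large, and $\sum_{\rm passive}|z_j|\le h^3$. Both are improved below.

\textbf{Step 1: the equation in the window.} Put $\xi=(\tau-\tau(t_1))/D$ and $\lambda=\Lambda D$. Since $\mathsf M_1$ is real, it does not enter $\varrho$. Lemma \ref{phase} and \eqref{Bbound} thus give $\varrho\le CK/\Lambda$, and Lemma \ref{decay}(i) gives
\[
\Lambda T=\Lambda/p+\lambda\xi+O(KD).
\]
So the $i$th packet acts for $2i\le\xi\le2i+1$. By \eqref{detune} and $\dot\phi=\omega_1+O(\ep^p)$, the variable $z_j$ rotates in the time $\xi$ at the rate $\lambda\nu_j+O(jD)$. The damping contributes $O(D|z_j|)$. The indices $j>h^{-20}$ contribute $O(Kh^{10})$ to $D\mathsf M$ in $\|\cdot\|_1$, as rows or as arguments.

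Put $\zeta_j=z_je^{-\ii\lambda\nu_j\xi}$. For $j\le h^{-20}$ we obtain
\begin{equation}\label{ham}
\zeta_j'=2\ii\,\partial_{\bar\zeta_j}\mathcal H+\mathsf r_j,\qquad\mathcal H=-\frac{c_i}{\theta_i}\chi(\xi-2i)\big\langle\sin(\theta_i(\Lambda/p+\lambda\xi-X_q))\big\rangle,
\end{equation}
where $X_q$ now contains only the indices $l\le h^{-20}$. For larger $j$ we have $|\zeta_j|'\le|\mathsf r_j|$. The errors satisfy
\[
\|\mathsf r\|_1\le h^7,\qquad\|\mathsf r\|_\circ\le h^7\|\zeta\|_\circ+D\sigma .
\]

\textbf{Step 2: the resonant terms.} Expand the right side of \eqref{ham} in monomials. Those of degree at least six, and those with two passive factors, contribute $O(K_ih^6)$ in $\|\cdot\|_1$ and $O(K_ih^3\|\zeta\|_\circ)$ in $\|\cdot\|_\circ$.

Each other monomial carries a factor $\exp(\ii\lambda\xi(\pm\theta_i+\sum n_l\nu_l))$. Here the $n_l$ are the net exponents, with the row counted as a factor $\bar\zeta_j$. The monomial survives the mean over $q$ only if $\sum n_l(\ell_l-1)\in2\Z$. If $\pm\theta_i+\sum n_l\nu_l$ is nonzero, it is at least $ch^{40}$ in size, by its denominator. Integration by parts then removes the monomial with an error $O(K^2h^{-40}/\lambda)$, which is absorbed in $\mathsf r$.

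If this frequency vanishes, Lemma \ref{pell}(ii) shows that the net exponents are those of $\zeta_\sbb\zeta_\sa$ (for $i=0$), those of $\zeta_\sbb\bar\zeta_\sa$ (for $i\ge1$), or their opposites. These terms do survive the mean, by our congruences. They come from the part of $\mathcal H$ that the Jacobi--Anger expansion gives as
\[
\frac{c_i}{\theta_i}\chi\,J_1(\theta_iw_\sa|\zeta_\sa|)J_1(\theta_iw_\sbb|\zeta_\sbb|)\prod_{l\ne\sa,\sbb}J_0(\theta_iw_l|\zeta_l|)\,\sin\Big(\frac{\theta_i\Lambda}p-\arg\zeta_\sbb\mp\arg\zeta_\sa\Big),
\]
where $J_0,J_1$ are Bessel functions and the upper sign is for $i=0$. This Hamiltonian only rotates the modes other than $\sa$ and $\sbb$. So the $\ell^1$ size of these modes grows by $O(h^{7/2})$ at most, and each active one keeps its modulus up to $O(h^{7/2})$. This improves the bound on the passive modes.

After multiplying $\zeta_\sbb$ by a constant phase, the Hamiltonian equals $K_i\chi\,P(1-Q)$ up to terms of degree six. Here $P=\re(\zeta_\sbb\zeta_\sa)$ for $i=0$, $P=\re(\zeta_\sbb\bar\zeta_\sa)$ for $i\ge1$, and
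\[
Q=\frac{\theta_i^2}8\Big(w_\sa^2|\zeta_\sa|^2+w_\sbb^2|\zeta_\sbb|^2+2\sum_{l\neq\sa,\sbb}w_l^2|\zeta_l|^2\Big).
\]

\textbf{Step 3: amplification.} For $i=0$ we have
\[
(\zeta_\sa,\zeta_\sbb)'=\ii K_0\chi\,(\bar\zeta_\sbb,\bar\zeta_\sa)+O(h\|\zeta\|_\circ+D\sigma).
\]
The other modes in $\|\zeta\|_\circ$ grow at most at the rate of this error. Gronwall's lemma gives $\|\zeta\|_\circ\le C\sigma\exp(K_0\int_0^\xi\chi)\le Ch$, with $C$ independent of $C'$. After the packet, both $|\zeta_\sa|$ and $|\zeta_\sbb|$ equal
\[
\tfrac12e^{K_0}|\zeta_\sa(0)+\ii\bar\zeta_\sbb(0)|+O(h^2).
\]
Since $|a_{j_*}(0)|\le CR_*/j_*$, estimate \eqref{seed} and the choice of a large $j_*$ give $e^{K_0}|\zeta_\sbb(0)|\le h/10$. Taking $C_0\ge100C_1^2$, the assertion on $y_0$ follows from \eqref{seed} and the definition of admissibility.

\textbf{Step 4: exchange.} Let $i\ge1$. When the packet starts, $\zeta_\sbb=O(h^{7/2})$; write $\zeta^0$ for the value of $\zeta_\sa$ at that time. The terms of degree six contribute $O(h^{5/2})$ to the equations. So $|\zeta_\sa|^2+|\zeta_\sbb|^2$ and $P(1-Q)$ are conserved up to $O(h^{7/2})$. In particular the bound $\|z\|_1\le Ch$ persists, and $P=O(h^{7/2})$. It follows that
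\[
(\zeta_\sa,\zeta_\sbb)'=\ii K\chi(1-Q)(\zeta_\sbb,\zeta_\sa)+O(h^2),
\]
and hence
\[
(\zeta_\sa,\zeta_\sbb)=\zeta^0(\cos\Theta,\ii\sin\Theta)+O(h^2),\qquad\Theta'=K\chi(1-Q),\quad\Theta(2i)=0 .
\]
Insert this into $Q$, with an error $O(h^3)$. The oscillating part contributes little, because
\[
h^2\int K\chi\cos2\Theta\,d\xi=h^2\int\cos2\Theta\,d\Theta+O(Kh^4)=O(h^{3/2}).
\]
Therefore, after the packet,
\[
\Theta=K-\frac{K\theta_i^2}{16}\Big((w_\sa^2+w_\sbb^2)|\zeta^0|^2+4\sum_{l\ne\sa,\sbb}w_l^2|\zeta_l|^2\Big)+O(h^{1/2}).
\]
Up to $O(h^3)$, the squared moduli before the packet are $h^2y_{i-1}$ for the index $\sa$, $h^2y_0$ for $j_*$, and $h^2(y_l-y_{l+1})$ for $j_l$ with $l\le i-2$. The other modes are negligible. This proves \eqref{chain} and the last assertion. The coefficient of $y_{i-1}$ in $\mathcal L_i$ is $\theta_i^2/16$ times
\[
w_2^2+w_{j_1}^2+4w_{j_*}^2>0\quad(i=1),\qquad w_{j_{i-1}}^2+w_{j_i}^2-4w_{j_{i-2}}^2<0\quad(i\ge2).\qedhere
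\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Choose any targets $y_i^*\in[4^{-i},2\cdot4^{-i}]$, $0\le i\le N$. We claim that some point of $\mathcal C$ satisfies $|y_i-y_i^*|\le Ch^{1/2}$ for all $i$.

Suppose that, on some subcontinuum, $|y_l-y_l^*|\le Ch^{1/2}$ for $l<i$, while $y_i$ takes a value $\le4^{-i}$ and a value $\ge3\cdot4^{-i}$. This holds for $i=0$. Pass to a smaller continuum on which $y_i$ sweeps $[y_i^*,y_i^*+C''h^{1/2}]$. If $i<N$ and $C''$ is large compared with $C$, then $h^{-1/2}\mathcal L_{i+1}$ varies on it by more than $\pi$. By \eqref{chain}, $y_{i+1}$ takes a value $O(h^{1/2})$ and a value at least $y_i^*-O(h^{1/2})$. This continues the induction and proves the claim.

Let the targets run over a grid whose mesh is a large multiple of $h^{1/2}$. We obtain at least $ch^{-(N+1)/2}\ge\ep^{-d}$ final states, all in $\At$. By Lemma \ref{pulses}, any two of them have values of some $|z_{j_i}|$ that differ by at least $ch^{3/2}$. Their distance in $X$ is at least $c\ep h^{3/2}/\Lambda-2\ep^{3/2}>\ep^2$. Thus $N(\At,\ep^2)\ge\ep^{-d}$.

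It remains to check that the new class is admissible. On a subcontinuum where $y_0$ sweeps $[1,4]$, formula \eqref{chain} shows that $y_0-y_1$ takes a value $O(h^{1/2})$ and a value $\ge1/2$. So in the final states $\Lambda|a_2|/(\ep h)$ takes a value $O(h^{1/4})$ and a value $\ge c$.

In these states, the bound $Re_1(x_0)+CB$ for $\|u\|_\infty$ lies below the positive part of the support of $\hat g$ by at least $c\ep D$. The amplitudes $|a_j|$ cannot increase while $\hat g(u)=0$, except through the negligible force $\tilde g$. So $\hat g$ does not act during the following time $O(\ep^{-p})$. Move the continuum along the flow to the level $E=\frac12\omega_1^2(c\ep)^2$, where $c$ is so small that $\hat g=0$ on $[-C_0c\ep,C_0c\ep]$. By Lemma \ref{decay}, $B/R$ remains $o(1)$, and $|a_2|$ changes by a factor bounded above and below. Hence the new class is admissible, with $R_*=c\ep$ and $\alpha\asymp\ep h/\Lambda$.
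\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Start from the class $\mathcal F(\mathcal J,g,\delta)$ of Proposition \ref{start}, and apply Proposition \ref{step} with $d=1,2,\dots$. This gives nested classes, scales $\ep_d\to0$, and functions $\hat g_d$ with disjoint supports shrinking to $0$. Let $m$ be the common point of the intervals, and put
\[
f(s)=ms+g(s)+\sum_{d\ge1}\hat g_d(s).
\]
Since $|\hat g_d''|\le1/d$, the function $f$ is $C^2$ and belongs to every class. It is odd, smooth away from $0$, and equal to $ms$ for large $|s|$, so Assumption \ref{ass} holds. We have $f'(0)=m\in(-\frac1{10},0)$, and $|f'(s)-m|\le|s|^{p-1/d}$ on the support of $\hat g_d$. Thus $f'(s)-f'(0)=O(|s|^q)$ for all $q<p$. Finally, $N(\At,\ep_d^2)\ge\ep_d^{-d}$ for every $d$, so the fractal dimension of $\At$ is infinite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970).
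\bibitem{Ch} I. Chueshov, \emph{Dynamics of Quasi-Stable Dissipative Systems}, Springer, 2015.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).
\bibitem{GGH} M. Ghisi, M. Gobbino and A. Haraux, Quantization of energy and weakly turbulent profiles of solutions to some damped second-order evolution equations, \emph{Adv. Nonlinear Anal.} 8 (2019).
\bibitem{GV} B. Gr\'ebert and C. Villegas-Blas, On the energy exchange between resonant modes in nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{LLN} I. Lasiecka, Y. Li and V. Narciso, Global well-posedness and asymptotic behavior of energy-damped subquintic wave equations, arXiv:2609.29778.
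\bibitem{LBMW} D. Leibfried, R. Blatt, C. Monroe and D. Wineland, Quantum dynamics of single trapped ions, \emph{Rev. Mod. Phys.} 75 (2003).
\bibitem{TYXZ} Z. Tang, S. Yan, Y. Xu and C. Zhong, Finite-dimensionality of attractors for wave equations with degenerate nonlocal damping, arXiv:2309.04712.
\bibitem{VN} R. E. Vidal and V. Narciso, Dynamics of fractional wave equations with nonlocal damping, arXiv:2608.02842.
\end{thebibliography}

\end{document}
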